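# Device-Independent Quantum Key Distribution in a Star Network at 11% Error Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** It was recently proposed that a star network can validate quantum key distribution better than Bell tests run on its separate links. That proposal gave necessary validation criteria for four parties, but no security proof. This paper proves such an advantage for a larger network. Every extreme party measures one qubit per round in a Pauli basis, and the central party makes a joint stabilizer measurement in rare test rounds. The protocol gives independent keys to any number of users whenever every link is a Werner state with quantum bit error rate (QBER) at most 11%. Security is device-independent, holds against coherent attacks, and does not assume independent sources. The best tolerance previously proved for Bell tests on such links is 9.33%. Moreover, no link-by-link protocol with spin measurements, announced settings and one-way post-processing gives any key at 10.02% or above. The price is a large number of helping parties, which does not grow with the number of users.

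## I. Introduction

In entanglement-assisted quantum key distribution (QKD), a Bell violation limits what an eavesdropper, Eve, can know [1]. Device-independent protocols rely on this alone and treat all sources and detectors as untrusted. They are usually compared by the QBER they tolerate on depolarized Bell pairs. The standard CHSH protocol tolerates 7.1% [2]. Two key bases and noisy preprocessing raise this to 9.33% [3,4], the largest published value known to us. With trusted devices, the Shor–Preskill analysis of BB84 reaches 11% [5]. Convex-combination attacks [6,7] put a ceiling on bipartite Bell tests, and Sec. VII shows that for one-way protocols it lies below 11%.

Can a network pass this ceiling? Lee and Hoban studied the secrecy of network correlations [8]. Mukherjee [9] designed a four-party star protocol validated by full network nonlocality [10], and obtained a critical QBER of 13.7%, against 14.6% for a CHSH version. Those figures count a round as wrong if any of three links is wrong. They are thresholds of validation checks and, as [9] stresses, do not establish security. For identical Werner links the checks reject every QBER above 5.46% per link. A complete security proof, more parties, and an Eve who correlates the sources are left open there.

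This paper settles these three questions for a new protocol on the star network. The main result, Theorem 3, is a positive secret-key rate whenever each link has QBER at most 11%. Theorem 4 shows that testing each link separately, with announced settings and one-way processing, cannot match this.

The closest earlier protocols add auxiliary parties who perform a local or routed Bell test [11–13]. They approach BB84 rates when the auxiliary links are almost perfect. Here the auxiliary links are as noisy as the key links. The use of self-tested auxiliary parties as a reference is also central in [14]. We protect the reference by encoding it and decoding single-qubit outcomes classically, as in noise-tolerant nonlocal games [15]. We certify it by GHZ paradoxes [16], in the spirit of subspace self-testing [17].

The reference turns each key link into a three-setting steering test [18]. The usual one-sided security proof [19] bounds the entropy on the trusted side, which here is only virtual. A bound for the untrusted side is needed. A three-setting analysis with one trusted device has been reported to tolerate 8.62% [20]. Theorem 2 gives a new bound, valid in every dimension, that tolerates $1/9\approx11.1\%$.

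Sec. II collects preliminaries. Sec. III gives the protocol and Sec. IV its security. Useful states are characterized in Sec. V and detector losses are treated in Sec. VI. Sec. VII compares with Bell tests and Sec. VIII concludes. Proofs are in the appendices.

## II. Preliminaries

### A. Links and error rate

The honest state of a link is the Werner state
$$\rho_v=v|\Phi^+\rangle\langle\Phi^+|+(1-v)\tfrac{\mathbb I}{4},\qquad v=1-2Q. \tag{1}$$
If one party measures a Pauli observable $\sigma_j$ and the other measures $\sigma_j^T$, their outcomes differ with probability $Q$, the QBER. With $h$ the binary entropy, put
$$\mathcal I(x)=1-h\!\left(\tfrac{1+x}{2}\right),\qquad 
\mathcal J(\theta)=\tfrac{15}{32}\,\mathcal I\!\left(\tfrac{\theta}{3}\right)+\tfrac{5}{32}\,\mathcal I\!\left(\tfrac{3\theta}{5}\right). \tag{2}$$
Note that $\mathcal J(\theta)\le \mathcal I(\theta)$ on $[0,1]$.

### B. Star network and adversary

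A central party $C$ is linked to $n=m+8\ell$ extreme parties. Of these, $m$ are *users*, each of whom wants a key with $C$. The rest are *helpers*, arranged in eight groups of $\ell$.

All parties are honest. They have isolated laboratories, authenticated classical channels, trusted local randomness and a trusted public source of random numbers. Eve builds the devices, which may have memory and arbitrary finite dimension. In each round she prepares the systems of all the sources jointly, and may entangle them with her own memory.

The protocol is *$\epsilon$-secure* if, under every such attack, its output is within trace distance $\epsilon$ of an ideal one. In the ideal output, unless the protocol aborts, $C$ shares $m$ independent uniform keys with the users, independent of Eve and of the transcript.

### C. Two known tools

**Frenkel's formula** [21, Theorem 6]. For positive semidefinite matrices, with natural logarithms,
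$$D(\rho\|\sigma)=\operatorname{Tr}(\rho-\sigma)+\int_{-\infty}^{\infty}\frac{\operatorname{Tr}^-[(1-t)\rho+t\sigma]}{|t|(t-1)^2}\,dt. \tag{3}$$
Here $\operatorname{Tr}^{\pm}$ sums the moduli of the positive or negative eigenvalues.

**Generalised entropy accumulation** [22, Sec. 4]. Consider channels $R_{k-1}E_{k-1}\to T_kS_kR_kE_k$, $k=1,\dots,N$, with $S_k$ and $T_k$ classical. Suppose that:

- $T_k$ is a function of $S_k$ and of a classical record that stays in $E_k,\dots,E_N$;
- the output marginal on $E_k$ is the image under a channel of the input marginal on $E_{k-1}$;
- an affine function $f$ satisfies $f(\text{law of }T_k)\le H(S_k|E_k\tilde E)$ for every input, including any reference system $\tilde E$.

Let $\Omega$ be an event, determined by $T^N$, on which $f$ of the empirical law of $T^N$ is at least $h_0$. If $\Pr[\Omega]\ge\epsilon$, then
$$H_{\min}^{\epsilon}(S^N|E_N)_{|\Omega}\ge Nh_0-O(\sqrt N). \tag{4}$$
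The constant depends only on $\epsilon$, $f$ and the alphabets.

## III. $(n+1)$-Party QKD Protocol

### A. Test words

Each group $b=1,\dots,8$ carries one logical qubit with logical observables $X_b,Z_b$. On groups 1 to 4, define
$$\begin{aligned}
P_1&=X_1Z_2Z_3Z_4,& P_2&=Z_1X_2Z_3,& L&=X_1Z_2Z_3,\\
P_3&=Z_1Z_2X_3,& P_4&=-X_1X_2X_3Z_4,& M&=Z_1X_4.
\end{aligned} \tag{5}$$
Primes denote the same words on groups 5 to 8. The eight *parity words* are the $P_a$ and $P_a'$. The three *reference words* are
$$\Gamma_1=M,\qquad \Gamma_2=LM',\qquad \Gamma_3=LL'. \tag{6}$$

For true Pauli operators, the parity words commute with each other and with every $\Gamma_j$. Also $P_4=P_1P_2P_3$, and the $\Gamma_j$ anticommute pairwise. Add one user's qubit and consider the nine commuting operators
$$P_1,\ P_2,\ P_3,\ P_1',\ P_2',\ P_3',\ \sigma_1\Gamma_1,\ \sigma_2\Gamma_2,\ \sigma_3\Gamma_3. \tag{7}$$
They are independent. Indeed, a product that is trivial on the user contains none or all of the last three. If it contains all, it acts as $X$ or $Y$ on group 4. If it contains none, each $P_a$ present leaves an $X$ or $Y$ on group $a$, and likewise for $P'_a$.

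So the operators (7) have a common $+1$ eigenvector. Encoding each group in the $[[\ell,1]]$ code of Appendix A gives a stabilizer state $|\Psi\rangle$ of $8\ell+1$ qubits.

### B. Steps of the protocol

The parameters are the number of rounds $N$, a test probability $\gamma$, a number $\theta\in(0,1]$, and thresholds $Q_0,\varepsilon_0>0$.

1. *Distribution stage.* In each round, every source sends one system to $C$ and one to its extreme party.

2. *Setting stage.* After these arrive, the public source draws independent uniform settings $x_1,\dots,x_m\in\{1,2,3\}$. With probability $\gamma$ it declares a test round. It then draws a uniform user $i$ and a word. With probability $1/2$ the word is $\Gamma_{x_i}$, and otherwise it is a uniform parity word.

3. *Measurement stage.* In every round, the device of each user $u$ receives only $x_u$. Honestly, it measures $\sigma_{x_u}$.
   - In a key round, the device of $C$ receives $x_1,\dots,x_m$. Honestly, it measures $\sigma_{x_u}^T$ on each user's link. Each user flips the outcome with probability $(1-\theta)/2$, as in [23], and keeps it as a raw key bit.
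   - In a test round, the device of $C$ receives only $i$. Honestly, it measures the transposed stabilizer generators of $|\Psi\rangle$ on the links of user $i$ and of the helpers, obtaining $8\ell+1$ signs $\mathbf c$. Each helper's device receives only the letter $X$ or $Z$ that the word assigns to its group, or $Z$ if there is none. Honestly, it measures that Pauli observable.

4. *Validation stage.* After round $N$, the test outputs of $C$, the helpers and the selected users are announced. The string $\mathbf c$ fixes a Pauli operator $\Sigma_{\mathbf c}$ such that $\Sigma_{\mathbf c}|\Psi\rangle$ has stabilizer signs $\mathbf c$. An outcome is inverted if the Pauli observable requested on that qubit anticommutes with $\Sigma_{\mathbf c}$. Each group's outcomes are then decoded to one sign, and the word is evaluated. A parity test fails if the value is $-1$. A reference test fails if the value differs from the user's corrected outcome.

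5. *Generation of secret keys.* Each user sends $C$ an error-correction syndrome and a verification hash. If all hashes match, privacy amplification is applied separately to each raw key. Otherwise the protocol aborts.

### C. Criteria for validating the protocol

Step 5 is executed only if there are at most $2\gamma N$ test rounds and, for every user $i$:

- *First check:* at most $\varepsilon_0\gamma N/2m$ parity tests with selected user $i$ fail.
- *Second check:* at most $Q_0\gamma N/2m$ reference tests with selected user $i$ fail.

The first check can be made almost perfect even though every link is noisy.

**Theorem 1.** *Let all links be in the state (1), and let $Q<\tau<1/2$ with $h(\tau)<1/2$. For odd $\ell$ put*
$$\xi=2\left(e^{-2\ell(\tau-Q)^2}+2^{\ell h(\tau)-(\ell-1)/2}\right). \tag{8}$$
*There is a code for which an honest parity test fails with probability at most $4\xi$, and an honest reference test with probability at most $Q+6\xi$.*

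**Proof:** See Appendix A.

Since $h(0.11)<1/2$, for every $Q\le 11\%$ one can choose $\tau$ so that $\xi\to0$ as $\ell\to\infty$.

## IV. Eve-Aware Analysis

Nothing is now assumed about the states or the devices. Fix one round and one user. Let $E$ contain everything except the devices of this user, the helpers and $C$. In particular, $E$ contains the other users' devices.

**Theorem 2.** *Suppose that, given that this user is selected, a reference test fails with probability $\tilde Q$ and a parity test with probability $\varepsilon$. Let $K_j$ be the user's raw key bit for setting $j$. Then*
$$\frac13\sum_{j=1}^3H(K_j|E)\ \ge\ G_\theta\!\left(5\tilde Q+8\sqrt\varepsilon\right), \tag{9}$$
*where $G_\theta(p)=1-p\,\mathcal I(\theta)-(1-p)\mathcal J(\theta)$.*

**Proof:** See Appendix B.

For $\theta=1$ the right side is $(1-\mathcal J(1))(1-5\tilde Q-8\sqrt\varepsilon)$, with $1-\mathcal J(1)\approx0.918$. Subtracting the cost of error correction leads to the main result.

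**Theorem 3.** *Let $Q\le 11\%$, and define*
$$R(Q,\theta)=\mathcal I\big(\theta(1-2Q)\big)-5Q\,\mathcal I(\theta)-(1-5Q)\,\mathcal J(\theta). \tag{10}$$
*Then $R(Q,\theta)>0$ for all sufficiently small $\theta>0$.*

*For any $\theta$ and any $0<r<R(Q,\theta)$, there are $\ell,\gamma,Q_0,\varepsilon_0$ with the following properties for every number of users $m$.*

*(i) For every $\epsilon>0$ and all large $N$, the protocol with $m$ keys of $\lfloor rN\rfloor$ bits each is $\epsilon$-secure.*

*(ii) With honest devices and all $n$ links in the state (1), the abort probability tends to zero as $N\to\infty$.*

**Proof:** See Appendix C.

As $\ell$ does not depend on $m$, the total key per source and per round approaches $r$ in a large network.

### Illustration

The table evaluates (10), rounded down. The last row is the standard CHSH rate $\mathcal I(\sqrt{2v^2-1})-h(Q)$ of [2].

| QBER $Q$ | 5% | 7% | 9% | 10% | 10.5% | 11% |
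|---|---|---|---|---|---|---|
| $\theta$ | 1 | 1 | 1 | 0.8 | 0.6 | 0.3 |
| $R(Q,\theta)$ | 0.40 | 0.23 | 0.068 | 0.028 | 0.009 | 0.0004 |
| CHSH rate | 0.22 | 0.014 | none | none | none | none |

## V. Characterizing Quantum States Used in the Protocol

Let a link carry an arbitrary two-qubit state whose correlation tensor $T$ has singular values $t_1\ge t_2\ge t_3$. If $\det T\ge0$, positivity of the state gives $t_1+t_2+t_3\le1$.

If $\det T<0$, local unitaries bring $T$ to $\operatorname{diag}(t_1,-t_2,t_3)$. A shared random Clifford rotation $U\otimes\bar U$ then produces (1) with $v=(t_1+t_2+t_3)/3$. Unequal links can be equalized by adding local noise. By Theorem 3, the network yields secure keys whenever every link satisfies
$$t_1+t_2+t_3\ge 2.34. \tag{11}$$
Unlike the criteria of [9], this condition is sufficient for security.

For identical states, the criteria of [9] require $t_1+t_2>2^{5/6}$. Positivity gives $t_3\ge t_1+t_2-1$, so such states have $t_1+t_2+t_3>2.56$. Thus (11) covers all of them, and it also covers Werner states with $5.46\%\le Q\le11\%$, which those criteria reject.

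## VI. Detection Efficiency

Suppose that each extreme party's detector clicks with probability $\eta$, and that a no-click event is replaced by a fresh random bit. No rounds are discarded, so no fair-sampling assumption enters. The statistics are those of (1) with $v$ replaced by $\eta v$. Theorem 3 therefore gives secure keys whenever
$$\eta v\ge0.78. \tag{12}$$
This takes the central device to be lossless. The threshold of $91.7\%$ in [9] includes central losses, but concerns only the violation of the inequality.

## VII. Comparing With Protocols Relying on Bipartite Bell Tests

Call a protocol *link-by-link* if it has the following form. The two ends of a link measure each pair separately, with spin observables $\vec a\cdot\vec\sigma$ from arbitrary finite lists. They announce their settings and test a sample of the rounds. They then distil a key by one-way communication, with any preprocessing. This class includes the protocols of [2–4].

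The next statement applies the attack of [6,7] to the whole class.

**Theorem 4.** *Let the honest links be in the state (1).*

*(i) For $Q\ge10.02\%$, every device-independent link-by-link protocol has zero key rate.*

*(ii) For $Q\ge12.2\%$, the device-independent key rate is zero in every star network in which the user measures the three Pauli observables, announces the settings and distils by one-way communication to $C$. This holds whatever $C$ measures.*

**Proof:** See Appendix D.

For $10.02\%\le Q\le11\%$, therefore, the network produces secret keys from links that are useless one at a time in the sense of (i). By (ii), the tolerance of Theorem 3 is within 1.2 percentage points of the best possible for its type of protocol. Theorem 4 makes no claim about two-way distillation, undisclosed settings, or entanglement distillation at both ends.

## VIII. Conclusion

A joint measurement at the centre of a star network raises the proved device-independent noise tolerance from 9.33% to 11%, beyond the reach of link-by-link Bell tests. The proof covers any number of users, coherent attacks and correlated sources.

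The result is one of principle. At $Q=10\%$, the estimate (8) calls for $\ell$ of order $10^5$. The central stabilizer measurement is taken to be noiseless in the honest implementation, and the helpers obtain no key themselves. Eve is assumed to obey quantum theory, so the test is not claimed to witness full network nonlocality in the theory-independent sense of [10]. Nor is the four-party protocol of [9] itself proved secure here. Finding the smallest network that passes the ceiling of Theorem 4(i) remains open.

## Appendix A

*Proof of Theorem 1.* We use the standard random CSS construction [5].

Write $\ell=2k+1$. Take a basis $\mathbf g_1,\dots,\mathbf g_\ell$ of $\mathbb F_2^\ell$, with dual basis $\mathbf g_1^*,\dots,\mathbf g_\ell^*$. The stabilizers are $Z^{\mathbf g_a}$ for $a\le k$ and $X^{\mathbf g_a^*}$ for $k<a\le2k$. The logical operators are $Z^{\mathbf g_\ell}$ and $X^{\mathbf g_\ell^*}$.

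When a group is measured in $Z$, its outcome string gives the $k$ parities of the $Z$ stabilizers. The decoder looks for a unique error of weight at most $\tau\ell$ with these parities. It removes that error, if there is one, and outputs the logical sign. The $X$ decoder is analogous.

Let each outcome be flipped independently with probability $Q$. By Hoeffding's inequality, the error has weight above $\tau\ell$ with probability at most $e^{-2\ell(\tau-Q)^2}$. There are at most $2^{\ell h(\tau)}$ strings of weight at most $\tau\ell$.

Choose the basis uniformly at random. Then the dual basis is uniform too. A fixed nonzero string is orthogonal to $k$ given members of either basis with probability
$$\frac{2^{\ell-k}-1}{2^\ell-1}\le2^{-k}.$$
By the union bound, the two decoding error probabilities have expected sum at most $\xi$. Fix a basis for which both are at most $\xi$.

The state (1) is $|\Phi^+\rangle$ with depolarizing noise on the extreme party's qubit. The measurement of $C$ therefore leaves the extreme parties with $\Sigma_{\mathbf c}|\Psi\rangle$, followed by independent depolarizing noise. After the correction in step 4, their outcomes are those of $|\Psi\rangle$, flipped independently with probability $Q$.

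Without flips, every test passes. A parity word involves at most four groups. A reference test involves at most six groups and the user's bit. The union bound completes the proof. ∎

## Appendix B

*Proof of Theorem 2.* Dilate all measurements locally to projective ones, and purify the state to a vector $\psi$. This changes neither the test statistics nor the joint state of the user's outcome and $E$. Brackets denote expectations in $\psi$. Let $A_1,A_2,A_3$ be the user's $\pm1$ observables.

### 1. The reference words almost anticommute

The central measurement does not depend on the word, and a helper's measurement depends only on its letter. Hence the decoded sign of group $b$ defines two $\pm1$ observables $X_b,Z_b$. They act on the devices of that group and are controlled by the projectors onto $\mathbf c$. Observables of different groups commute. No relation between $X_b$ and $Z_b$ is assumed.

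Form the words (5) and (6) from these observables. Absorb into $\Gamma_j$ the $\mathbf c$-dependent correction of the user's outcome, which is a sign commuting with all of them. Then
$$\tfrac13\textstyle\sum_j\langle A_j\Gamma_j\rangle=1-2\tilde Q.$$

Direct multiplication gives
$$P_1P_2-P_3P_4=\{X_1,Z_1\}\,Z_2X_2Z_4.$$
If $P_a$ fails with probability $\varepsilon_a$, then $\|(P_a-1)\psi\|=2\sqrt{\varepsilon_a}$. The eight failure probabilities sum to $8\varepsilon$. Since all words are unitary, the triangle and Cauchy–Schwarz inequalities give
$$\|\{X_1,Z_1\}\psi\|\le\sum_{a=1}^4 2\sqrt{\varepsilon_a}\le 8\sqrt{2\varepsilon}=:\delta.$$
The same bound holds for group 5.

Now $\{L,M\}=\{X_1,Z_1\}Z_2Z_3X_4$, and similarly with primes. Up to the absorbed signs,
$$\{\Gamma_1,\Gamma_2\}=\{L,M\}M',\quad\{\Gamma_1,\Gamma_3\}=\{L,M\}L',\quad\{\Gamma_2,\Gamma_3\}=\{L',M'\}.$$
Therefore
$$\|\{\Gamma_j,\Gamma_k\}\psi\|\le\delta\qquad(j\ne k). \tag{13}$$

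### 2. A monogamy inequality

Put $p=5\tilde Q+8\sqrt\varepsilon$. The following lemma uses anticommutation in the manner of [24].

**Lemma 1.** *For any Hermitian operators $F_1,F_2,F_3$ on $E$ of norm at most one,*
$$\frac13\sum_j\Big(\langle A_jF_j\rangle-\tfrac14\langle F_j^2\rangle\Big)\le\tfrac34\,p. \tag{14}$$

*Proof.* The three families $\{A_j\}$, $\{F_j\}$ and $\{\Gamma_j\}$ commute with one another. Set
$$a=\tfrac13\sum_j\langle A_jF_j\rangle,\qquad u=\tfrac13\sum_j\langle F_j^2\rangle,\qquad Y_\pm=\tfrac13\sum_j\left(A_j\pm\tfrac23F_j\right)\Gamma_j.$$
The operators $Y_\pm$ are Hermitian, and
$$Y_+^2-Y_-^2=\tfrac4{27}\sum_{j,k}A_jF_k\{\Gamma_j,\Gamma_k\}.$$
The three diagonal terms of this sum have total expectation $6a$. By (13), each of the six others contributes at most $\delta$. Hence
$$\langle Y_+^2\rangle\le\langle Y_-^2\rangle+\tfrac89(a+\delta).$$
Convexity of the squared norm gives
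$$\langle Y_-^2\rangle\le\tfrac13\sum_j\left\|\left(A_j-\tfrac23F_j\right)\psi\right\|^2=1-\tfrac43a+\tfrac49u.$$

Next, $(1-A_j\Gamma_j)(1-A_jF_j)$ is a product of commuting positive operators. Expanding it and averaging over $j$ gives $\frac13\sum_j\langle F_j\Gamma_j\rangle\ge a-2\tilde Q$. So
$$\langle Y_+^2\rangle\ge2\langle Y_+\rangle-1\ge1-\tfrac{20}3\tilde Q+\tfrac43a.$$

Combining the last three displays yields $a-\frac u4\le\frac{15}4\tilde Q+\frac\delta2$. Finally, $\delta/2\le6\sqrt\varepsilon$. ∎

### 3. An integral for the entropy

Fix one setting and drop its index. Let $\omega_\pm$ be the subnormalized states of $E$ for $A=\pm1$. Put $\omega=\omega_++\omega_-$, $\Delta=\omega_+-\omega_-$, and
$$W(s)=\operatorname{Tr}^+(\Delta-s\omega)+\operatorname{Tr}^+(-\Delta-s\omega).$$
The function $W$ is convex and vanishes for $s\ge1$.

After the user's flip, the states of $E$ are $(\omega\pm\theta\Delta)/2$. Thus
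$$(1-H(K|E))\ln2=\tfrac12\sum_\pm D(\omega\pm\theta\Delta\|\omega).$$
Apply (3), substituting $t=1+1/(\theta s)$ on $t>1$ and $t=1-1/(\theta s)$ on $t<0$. This gives
$$D(\omega+\theta\Delta\|\omega)=\theta\operatorname{Tr}\Delta+\theta^2\!\int_0^1\!\left[\frac{\operatorname{Tr}^+(\Delta-s\omega)}{1+\theta s}+\frac{\operatorname{Tr}^+(-\Delta-s\omega)}{1-\theta s}\right]ds.$$
Averaging with the same formula for $-\Delta$,
$$1-H(K|E)=\frac1{\ln2}\int_0^1\frac{\theta^2\,W(s)}{1-\theta^2s^2}\,ds. \tag{15}$$

We have $\mathcal I(0)=\mathcal I'(0)=0$ and $\mathcal I''(x)\ln2=1/(1-x^2)$. So if $W(s)$ is replaced by $(b-s)_+$ with $b\in[0,1]$, the right side of (15) equals $\mathcal I(\theta b)$.

### 4. From $W$ to a single observable

The two terms of $W(s)$ are attained by projectors that need not commute. The next lemma replaces them by one observable.

**Lemma 2.** *Let $(s,\lambda,\mu)$ be one of*
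$$\left(0,\,1,\,\tfrac14\right),\qquad\left(\tfrac13,\,\tfrac56,\,\tfrac1{24}\right),\qquad\left(\tfrac35,\,\tfrac8{15},\,0\right).$$
*There is a Hermitian $F$ on $E$, of norm at most one, with*
$$W(s)\le\lambda\left(\langle AF\rangle-\tfrac14\langle F^2\rangle\right)+\mu.$$

*Proof.* For $y\in[0,1]$, let $\kappa(y)=\max_{|x|\le1}(xy-x^2/4)$. This equals $y^2$ for $y\le\frac12$ and $y-\frac14$ for $y\ge\frac12$. We first show that
$$\sqrt{s^2+(1-s^2)y^2}-s\le\lambda\kappa(y)+\mu. \tag{16}$$

For $y\le\frac12$, use $\sqrt z\le cz+1/(4c)$ with $c=\lambda/(1-s^2)$. In the three cases, $c$ equals $1$, $\frac{15}{16}$ and $\frac56$. The left side of (16) is then at most $\lambda y^2+(1-2cs)^2/(4c)$. The last constant equals $\frac14$, $\frac3{80}$ and $0$ respectively, so it is at most $\mu$.

On $[\frac12,1]$, the left side of (16) is convex and the right side is affine. The inequality holds at $y=\frac12$. It holds at $y=1$ because, in each case,
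$$\tfrac34\lambda+\mu=1-s. \tag{17}$$
This proves (16).

Let $\Pi_\pm$ project onto the positive eigenspace of $\pm\Delta-s\omega$. Put $D=\Pi_+-\Pi_-$ and $\bar D=1-\Pi_+-\Pi_-$. Then
$$W(s)=\langle AD\rangle+s\langle\bar D\rangle-s,\qquad D^2+\bar D^2=1,\qquad\{D,\bar D\}=0.$$

Let $\Lambda_k$ be the spectral projectors of $D^2$. They commute with $D$ and $\bar D$. Write $D\Lambda_k=d_kU_k$ and $\bar D\Lambda_k=\bar d_kV_k$, where $d_k,\bar d_k\ge0$ and $d_k^2+\bar d_k^2=1$. Here $U_k$ and $V_k$ are $\pm1$ observables on the range of $\Lambda_k$, or zero when their coefficient is zero. They anticommute.

For $q_k=\langle\Lambda_k\rangle>0$, define $y_k=\langle AU_k\rangle/q_k$ and $z_k=\langle V_k\rangle/q_k$. Anticommutation gives
$$(y_kAU_k+z_kV_k)^2\le(y_k^2+z_k^2)\Lambda_k,$$
and hence $y_k^2+z_k^2\le1$. By Cauchy–Schwarz and (16),
$$W(s)=\sum_kq_k\left(d_ky_k+s\bar d_kz_k-s\right)\le\sum_kq_k\Big(\sqrt{y_k^2+s^2(1-y_k^2)}-s\Big)\le\lambda\sum_kq_k\kappa(|y_k|)+\mu.$$

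Take $F=\sum_kx_kU_k$, where $x_k\in[-1,1]$ maximizes $xy_k-x^2/4$. Then $\langle AF\rangle-\frac14\langle F^2\rangle\ge\sum_kq_k\kappa(|y_k|)$. ∎

### 5. End of the proof

Let $\overline W$ be the average of $W$ over the three settings. At each of the three values of $s$, Lemmas 1 and 2 together with (17) give
$$\overline W(s)\le\tfrac34\lambda p+\mu=p(1-s)+(1-p)\mu.$$
Also $\overline W(1)=0$.

The piecewise linear function through $(0,\frac14)$, $(\frac13,\frac1{24})$, $(\frac35,0)$ and $(1,0)$ is $\frac{15}{32}(\frac13-s)_++\frac5{32}(\frac35-s)_+$. Since $\overline W$ is convex, on all of $[0,1]$ we have
$$\overline W(s)\le p(1-s)+(1-p)\left[\tfrac{15}{32}\left(\tfrac13-s\right)_++\tfrac5{32}\left(\tfrac35-s\right)_+\right].$$
Substituting into (15) gives (9). ∎

## Appendix C

*Proof of Theorem 3.*

**Positivity.** Since $\mathcal I(x)=x^2/(2\ln2)+O(x^4)$, we have $\mathcal J(\theta)=\frac{13}{120}\,\theta^2/(2\ln 2)+O(\theta^4)$. Thus
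$$R(Q,\theta)=\frac{\theta^2}{2\ln2}\left[(1-2Q)^2-5Q-\tfrac{13}{120}(1-5Q)\right]+O(\theta^4).$$
The bracket decreases on $[0,\frac12]$. At $Q=\frac19$ it equals $\frac4{81}-\frac{13}{270}=\frac1{810}$. It is therefore positive for all $Q\le\frac19$.

**Parameters.** Put $Q_0=Q+7\xi$, $\varepsilon_0=5\xi$ and $p_0=5Q_0+8\sqrt{\varepsilon_0}$. Use syndromes of $\lceil Ne\rceil$ bits, where
$$e=1-\mathcal I(\theta(1-2Q))+\gamma.$$
Note that $R(Q,\theta)=G_\theta(5Q)-1+\mathcal I(\theta(1-2Q))$. So we can choose first $\ell$ large and then $\gamma$ small, independently of $m$, such that
$$r':=(1-\gamma)G_\theta(p_0)-e-2\gamma(16\ell+2)>r. \tag{18}$$

**Completeness.** By Theorem 1 and Hoeffding's inequality, honest devices pass the validation stage with probability tending to one. A raw key bit has entropy $1-\mathcal I(\theta(1-2Q))$ given the outcome of $C$. By the Slepian–Wolf theorem, error correction also succeeds with probability tending to one. This proves (ii).

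**Security.** Fix a user $i$, and define the registers of (4) as follows.

- $R_k$ holds the devices of $C$, the helpers and user $i$.
- $E_k$ holds Eve's system, the other users' devices and data, and a read-only record of all public settings.
- In a key round, $S_k$ is the raw key bit of user $i$. In a test round, it lists the outputs of $C$, of the helpers and, if selected, of user $i$. This list has at most $16\ell+2$ bits.
- $T_k\in\{\mathrm{ref},\mathrm{par},\perp\}$ records whether a reference or parity test with selected user $i$ failed.

In round $k$, Eve acts on $E_{k-1}$ and delivers systems to the devices. Then settings are drawn and the devices are queried. No output is announced before round $N$ ends. Hence the marginal on $E_k$ is obtained by a channel from that on $E_{k-1}$.

For any input state, the law $q$ of $T_k$ satisfies $q(\mathrm{ref})=\gamma\tilde Q/2m$ and $q(\mathrm{par})=\gamma\varepsilon/2m$. The function $G_\theta$ is affine and nonincreasing, and $2\sqrt\varepsilon\le\sqrt{\varepsilon_0}+\varepsilon/\sqrt{\varepsilon_0}$. Apply Theorem 2 and data processing to the key rounds. The test rounds contribute nonnegative entropy, because $S_k$ is classical. This gives $H(S_k|E_k\tilde E)\ge f(q)$ for the affine function
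$$f(q)=(1-\gamma)\,G_\theta\!\left(\frac{10m}{\gamma}\,q(\mathrm{ref})+4\sqrt{\varepsilon_0}+\frac{8m}{\gamma\sqrt{\varepsilon_0}}\,q(\mathrm{par})\right).$$

Let $\Omega$ be the event that both checks for user $i$ pass. On $\Omega$, the value of $f$ at the empirical law is at least $(1-\gamma)G_\theta(p_0)$. Fix $\epsilon'>0$. If $\Pr[\Omega]<\epsilon'$, this user's secrecy error is at most $\epsilon'$. Otherwise (4) gives
$$H_{\min}^{\epsilon'}(S^N|E_N)_{|\Omega}\ge N(1-\gamma)G_\theta(p_0)-O(\sqrt N).$$

In a run that does not abort, the transcript contains the following beyond what can be generated from $E_N$ and independent hash seeds:

- at most $2\gamma N(16\ell+2)$ bits of test outputs;
- the $\lceil Ne\rceil$ syndrome bits of user $i$;
- that user's verification hash, of $\lceil\log_2(1/\epsilon')\rceil$ bits;
- one bit for the decision to accept.

Revealing a classical string lowers the smooth min-entropy by at most its length [25]. Given the test outputs and the settings, $S^N$ is equivalent to the raw key. So the raw key retains smooth min-entropy at least $Nr'-O(\sqrt N)$.

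By (18) and the leftover hash lemma [25], two-universal hashing to $\lfloor rN\rfloor$ bits has secrecy error $O(\epsilon')$ for large $N$. This secrecy holds jointly against Eve, the transcript and the other users' keys, since their raw data lie in $E_N$.

Replacing the $m$ keys by ideal ones, one at a time, gives joint secrecy error $O(m\epsilon')$. The verification hashes bound the probability of accepting unequal keys by $m\epsilon'$. Taking $\epsilon'$ small proves (i). ∎

## Appendix D

*Proof of Theorem 4.*

(i) The state (1) has a local hidden-variable model for all spin measurements at $v_0=0.687$ [26]. For $v\le v_0$, Eve can know every outcome. For $v>v_0$, write
$$\rho_v=w\,\rho_1+(1-w)\rho_{v_0},\qquad 1-w=\frac{1-v}{1-v_0}.$$
In each round, independently, Eve supplies $\rho_1$ with probability $w$. Otherwise she runs the local model, with deterministic responses that she knows. This reproduces the honest statistics. Test rounds are independent of the other rounds and supply only public randomness.

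Let $S$ be the announced settings. Let $A$ be the outcome of the party who sends the messages, and $B$ that of the other party. Given $S$, the bit $B$ is the output of a binary symmetric channel from $A$, with correlation of modulus at most $v$. Eve's variable $Z$ equals $A$ with probability $1-w$ and is erased otherwise. The erasure is independent of $A$, because both components have uniform marginals.

By [27], the one-way key capacity is the maximum of
$$I(V;B|U,S)-I(V;Z|U,S)$$
over auxiliary variables $U,V$ generated from $(A,S)$. The strong data-processing inequality for the binary symmetric channel [28] gives
$$I(V;B|U,S)\le v^2I(V;A|U,S).$$
For the erasure channel,
$$I(V;Z|U,S)=(1-w)I(V;A|U,S).$$
The capacity therefore vanishes when $v^2\le1-w$, that is, when
$$(1-v_0)v^2+v\le1. \tag{19}$$
For $v_0=0.687$, this holds for all $v\le0.7996$, which is $Q\ge10.02\%$.

(ii) Take $v_0=1/\sqrt3$. To simulate $\rho_{v_0}$, Eve draws $\vec a\in\{\pm1\}^3$ uniformly and has the user's device answer $a_j$ on setting $j$. She sends $C$ the qubit $(\mathbb I+v_0\sum_ja_j\sigma_j^T)/2$.

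Mixing this with $\rho_1$ as above leaves $C$ with the honest conditional states $(\mathbb I\pm v\sigma_j^T)/2$. Hence every statistic of the network is reproduced. For each setting these two states commute, and the other links are independent of this one. So the information of $C$ about $A$ is again the output of a binary symmetric channel with correlation $v$.

The argument of (i) applies, and (19) now holds for all $v\le0.756$, which is $Q\ge12.2\%$. ∎
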